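\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title[Multiplicity of reduced preimages]{Finite maps and multiplicity: reduced preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite holomorphic germ $f\colon(\C^n,0)\to(\C^n,0)$ and an analytic germ $V$ in the target, the scheme-theoretic preimage of $V$ has multiplicity at least that of $V$. We show that no inequality of this kind holds for the reduced preimage. For every $r\ge 3$ there is a cyclic quotient surface singularity of multiplicity $r$ whose reduced preimage under a suitable $f$ is a union of two rational double points, and so has multiplicity $4$. Dimension two is the least in which the multiplicity can drop. We also show that the embedding dimension can drop, and that the complete intersection and Gorenstein properties do not pass from the reduced preimage to $V$. These results answer Lebl's pull-back question for the properties concerned.
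\end{abstract}

\maketitle

We work over $\C$. Germs are taken at the origin, and germs of analytic sets are reduced. We write $\mult V$ for the Hilbert--Samuel multiplicity of the local ring $\co_V$ of such a germ. If $V$ is of pure dimension, this is the sum of the multiplicities of its irreducible components. The \emph{reduced preimage} of $V$ under a finite germ $f\colon(\C^n,0)\to(\C^n,0)$ is the set $f^{-1}(V)$ with its reduced structure. The group of $l$-th roots of unity is $\bmu_l$.

The \emph{multiplicity of a zero} of a system of $l$ equations in $l$ unknowns is the dimension of its local algebra at that zero. We use the principle of conservation of number: under a small perturbation, an isolated zero breaks up into finitely many nearby zeros with the same total multiplicity \cite[Chapter 5]{agv}.

\section{\bf Introduction}\label{s:intro}

Let $f\colon(\C^n,0)\to(\C^n,0)$ be finite and let $V$ be a germ in the target. Since $f$ is flat, the scheme-theoretic preimage of $V$ is at least as singular as $V$ in all the usual senses. If it is regular, a complete intersection, or Gorenstein, then so is $V$. Moreover, its multiplicity is at least $\mult V$ (see, e.g., \cite[Lemma 3.2]{jja}). This last fact is a classical case of Lech's inequality $e(R)\le e(S)$ for flat local homomorphisms $R\to S$, for which see \cite{lech1}, \cite{lech2}, and the recent preprint \cite{oai}.

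\subsection{}\label{ss:question}
Our subject is the reduced preimage $W$ of $V$. Ebenfelt and Rothschild \cite{er}, in their work on images of CR manifolds, asked whether $V$ must be smooth when $W$ is. Lebl \cite[Question 1.1]{lebl} posed the general problem of finding the properties which pass from $W$ to $V$. The expectation behind it is that in characteristic zero a finite pull-back can only make a singularity worse, even after nilpotents are discarded.

A good deal of evidence supports this expectation. Smoothness descends when $V$ is a curve, and when the Jacobian of $f$ does not vanish identically on $W$ \cite{er}. Denkowski \cite{den} derived the latter result from a formula for multiplicities. Smoothness also descends for hypersurfaces (Giraldo and Roeder \cite{gr}) and for geometric complete intersections (Nowak \cite{now}). Normality descends, by results of Lipman and Lebl, and so does prefactoriality \cite{lebl}. On the numerical side, Jelonek showed that the Milnor number of $W$ is at least that of $V$ when both are irreducible hypersurfaces with isolated singularities. For this result, and for extensions to Segre and L\^e numbers, see \cite{jja}.

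The most basic numerical form of the problem asks whether
\begin{equation}\label{eq:ineq}
\mult W\ \ge\ \mult V .
\end{equation}
This is Lebl's question for the properties ``multiplicity at most $k$'', the case $k=1$ being the question of Ebenfelt and Rothschild. If $V$ is of pure dimension and the Jacobian of $f$ vanishes identically on no component of $W$, then the scheme-theoretic preimage is generically reduced, and \eqref{eq:ineq} is Lech's inequality. In characteristic $p$ it fails because of the Frobenius map, as an example of Hochster shows (see \cite[\S5]{lebl}).

We show that over $\C$ the inequality fails as well. In fact $\mult V$ is not bounded by any function of $\mult W$, even for quotient singularities of surfaces.

\begin{thm}\label{thm:main}
Let $q\ge2$ be an integer. There exist an integer $n$, a polynomial map $f\colon\C^n\to\C^n$ with $f^{-1}(0)=\{0\}$, and a germ $V\subset(\C^n,0)$, such that:
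\begin{enumerate}
\item[(a)] $V$ is a cyclic quotient surface singularity with $\mult V=q+1$.
\item[(b)] The reduced preimage $W$ of $V$ has exactly two irreducible components, each isomorphic to the double point $xy=z^{2q+1}$. In particular $\mult W=4$.
\end{enumerate}
\end{thm}

Taking products with a smooth germ, and passing to local rings, gives the following.

\begin{cor}\label{cor:main}
In each dimension $d\ge2$ and for each $k\ge4$, the property of having multiplicity at most $k$ does not descend from reduced preimages. Moreover, there are finite flat local homomorphisms $R\to S$ of analytic $\C$-algebras, with $R$ a normal domain of dimension $d$ and with complete intersection closed fibre, such that $e(S_{\mathrm{red}})=4$ while $e(R)$ is arbitrarily large.
\end{cor}

The restriction on $d$ is necessary, because \eqref{eq:ineq} is true for curves (Proposition \ref{prop:curves}). The values $k\le3$ are not treated in this paper. For several other standard properties the answer to Lebl's question is negative already for curves.

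\begin{thm}\label{thm:edim}
There is a finite germ $f\colon(\C^4,0)\to(\C^4,0)$ under which the reduced preimage of a union of three linearly independent lines is isomorphic to a plane curve. Thus the embedding dimension can drop, and neither the complete intersection property nor the Gorenstein property descends from reduced preimages.
\end{thm}

\subsection{The construction in outline}\label{ss:outline}
The surface $V$ is toric. Its functions are certain Laurent monomials in two variables $u$ and $c$, all of degree divisible by $q$. We look for a family of zero-dimensional complete intersections, with coefficients in $\co_V$, whose member over $(u,c)$ is supported at the $2q$ points
\[
(x,z)=(\zeta u,\zeta c),\qquad \zeta\in\bmu_{2q}.
\]
The family is first built on a high order infinitesimal neighbourhood $c^N=0$ of the curve $c=0$. There we may use power series in $\tau=c/z$ as coefficients, provided they are multiplied by a large power of $z$. Near $x=u$ our equations take the form $\lambda(\tau)z^e=0$. If $\lambda=(1-\tau)^e$, this reads $(z-c)^e=0$, which is what we want.

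The series $\lambda$ which our equations can realize with coefficients in $\co_V$ are very special. However, every series with constant term $1$ is a product of a bounded number of them. We therefore place the factors on the branches of an auxiliary curve. The central point is that only the product over the branches matters (Proposition \ref{prop:tower}). Finally we correct the errors of order $c^N$. The corrections have poles along $u=0$, but these are so mild compared with the order in $c$ that the corrections are still regular on $V$.

Two older ideas enter. The identity \eqref{eq:identity} adapts the binomial trick used by Bresinsky \cite{bre} and Valla \cite{val} to exhibit monomial curves as set-theoretic complete intersections. The use of a very high power of $z-c$ is modelled on the use of Frobenius powers by Cowsik and Nori \cite{cn}.

Section \ref{s:surface} describes $V$. The equations modulo $c^N$ are set up in Section \ref{s:approx}, and Section \ref{s:tower} extends their zero scheme to all values of $c$. Theorem \ref{thm:main} is proved in Section \ref{s:proof}. Section \ref{s:curves}, which is independent of the others, deals with curves. The factorization of power series is proved in the appendix.

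\section{\bf Notations and the surface $V$}\label{s:surface}

\subsection{Constants}\label{ss:const}
Fix $q\ge2$, and an integer $k$ with $2^k\ge4q$. Set
\[
D=2q,\qquad m=D+1,\qquad B=D+(D+1)(q+1),\qquad N=m(B+q+1),
\]
\[
d_j=3^{j-1}N\quad(1\le j\le k+1),\qquad a=d_{k+1},\qquad b=\frac{q+1}{a},\qquad \ell=2^kam.
\]
Note that
\begin{equation}\label{eq:d}
d_{j+1}=N+2d_1+\dots+2d_j\qquad(0\le j\le k).
\end{equation}
The unknowns in our equations are $x$, $z$ and $w=(w_1,\dots,w_k)$. The parameters are $u$ and $c$.

\subsection{The surface}\label{ss:V}
Let
\[
\Sigma=\{(i,l)\in\Z^2 \mid l\ge0,\ \ mi+l\ge0,\ \ i+l\equiv0 \bmod q\}.
\]
Let $\C[\Sigma]\subset\C[u^{\pm1},c]$ be the span of the monomials $u^ic^l$ with $(i,l)\in\Sigma$, and let $V=\Spec\C[\Sigma]$. The origin of $V$ is the point at which all non-constant monomials vanish.

\begin{lem}\label{lem:V}
The algebra $\C[\Sigma]$ is generated by
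\[
y_l=u^{q-l}c^l\quad(0\le l\le q)\qquad\text{and}\qquad y_{q+1}=c^m/u .
\]
The germ of $V$ at the origin is a cyclic quotient singularity of multiplicity $q+1$.
\end{lem}

\begin{proof}
The semigroup $\Sigma$ is the intersection of a strictly convex rational cone with a lattice of index $q$ in $\Z^2$. So $V$ is a cyclic quotient singularity \cite[\S2.2]{ful}, and in particular it is rational.

Let $v_0,\dots,v_{q+1}$ be the exponents of $y_0,\dots,y_{q+1}$. The vectors $v_0$ and $v_{q+1}$ span the cone, and $\det(v_l,v_{l+1})=q$ for $0\le l\le q$. Thus consecutive vectors form a basis of the lattice, and the $v_l$ generate $\Sigma$.

None of the $v_l$ is a sum of two non-zero elements of $\Sigma$. Indeed, the linear form $(i,l)\mapsto(i+l)/q$ takes positive integer values on $\Sigma\smallsetminus\{0\}$ and equals $1$ on $v_0,\dots,v_q$, while $v_{q+1}$ is the first lattice point on an edge of the cone. Hence the embedding dimension is $q+2$. For a rational surface singularity the embedding dimension is one more than the multiplicity \cite{art}.
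\end{proof}

We regard $V$ as a subvariety of $\C^{q+2}$ via $y=(y_0,\dots,y_{q+1})$. Every point of $V$ with $y_0\ne0$ comes from a pair $(u,c)$ with $u\neq0$. If the point is near the origin then $u$ and $c$ are small, since $u^q=y_0$ and $c^q=y_q$.

\subsection{Weights and symmetries}\label{ss:sym}
We use two gradings. The \emph{degree}, defined on $\C[z,w,c]$, is given by
\[
\deg z=\deg c=1,\qquad \deg w_j=2d_j .
\]
The \emph{weight} is given by
\[
\wt x=\wt u=1,\qquad \wt z=\wt c=b,\qquad \wt w_j=2d_jb .
\]
The word ``homogeneous'' refers to the degree, and ``weighted homogeneous'' to the weight. We let $\eta\in\bmu_{aD}$ act by
\begin{equation}\label{eq:action}
(x,\,z,\,w_j,\,u,\,c)\longmapsto(\eta^ax,\ \eta z,\ \eta^{2d_j}w_j,\ u,\ \eta^{1-a}c).
\end{equation}
The subgroup $\bmu_a$ fixes $x$ and $u$, and acts on $\C[z,w,c]$ through the degree.

\section{\bf Equations modulo $c^N$}\label{s:approx}

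\subsection{A curve with many branches}\label{ss:branches}
Let $E_j=w_j^2-z^{4d_j}$. For $0\le j\le k$ define
\[
A_j=\C[z,w_1,\dots,w_j,c]/(c^N,E_1,\dots,E_j),\qquad
\Theta_j=\prod_{s\in\{\pm1\}^j}\C[\tau]/(\tau^N).
\]
The graded ring $A_j$ is free over $\C[z,c]/(c^N)$, with the square-free monomials in $w_1,\dots,w_j$ as a basis. So $z$ is not a zero divisor in $A_j$. The substitutions $c=\tau z$ and $w_i=s_iz^{2d_i}$ identify $A_j[1/z]$ with $\Theta_j[z^{\pm1}]$, and $A_j$ with a graded subring of $\Theta_j[z]$.

\begin{lem}\label{lem:conductor}
$z^{d_{j+1}}\Theta_j[z]\subset A_j$.
\end{lem}

\begin{proof}
The vector space $\Theta_j$ is spanned by the elements
\[
\frac{c^l}{z^l}\,\prod_{i=1}^j\frac{z^{2d_i}+s_iw_i}{2z^{2d_i}}\qquad(0\le l<N,\ s\in\{\pm1\}^j).
\]
Now use \eqref{eq:d}.
\end{proof}

Let $U_j=1+\tau\Theta_j$. Every element of this group has a unique root of any given order in $U_j$. For $\alpha=(\alpha_s)\in U_j$ we put $\Nm\alpha=\prod_s\alpha_s\in U_0$. We write $A=A_k$ and $\Theta=\Theta_k$.

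\subsection{The equations}\label{ss:eqns}
Since $2^k\ge2D$, Lemma \ref{lem:factor} in the appendix provides, for each $s\in\{\pm1\}^k$, a subset $J_s\subset\bmu_D$ with $q$ elements and a series $\nu_s\in\tau\C[[\tau^D]]$, such that
\begin{equation}\label{eq:product}
\prod_s\prod_{\zeta\in J_s}(1-\zeta\nu_s)=(1-\tau)^{\ell}.
\end{equation}
Let $\nu=(\nu_s)\in\Theta$ and $\kappa=1-\nu^D$. Define $T,T'\in\Theta[x,u]$ by their components
\[
T_s=\prod_{\zeta\in J_s}(u-\zeta\nu_sx),\qquad
T'_s=\prod_{\zeta\in\bmu_D\smallsetminus J_s}(u-\zeta\nu_sx).
\]
Then $TT'=u^D-\nu^Dx^D$. So, with $h=x^D-u^D$, we have
\begin{equation}\label{eq:h}
h=\kappa x^D-TT'.
\end{equation}
Define $\Psi\in\Theta[x,u]$ by $T'^D=u^{qD}+x\Psi$. Put $Z=z^a$, and set
\begin{equation}\label{eq:F}
\begin{aligned}
F_1&=xh-TZ,\\
F_2&=u^{qD}h+\Psi TZ+\kappa\sum_{i=0}^{D-1}(-xT')^iZ^{D-i}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:identity}
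In $\Theta[z,x,u]$ we have
\begin{equation}\label{eq:identity}
(Z+xT')(F_2+\Psi F_1)=\kappa Z^m+T'^mF_1 .
\end{equation}
\end{lem}

\begin{proof}
By the definition of $\Psi$, by \eqref{eq:h}, and because $D$ is even,
\[
F_2+\Psi F_1=T'^Dh+\kappa\sum_{i=0}^{D-1}(-xT')^iZ^{D-i}
=\kappa\sum_{i=0}^{D}(-xT')^iZ^{D-i}-TT'^m .
\]
Multiplication by $Z+xT'$ gives $\kappa Z^m+T'^m\bigl(\kappa x^m-T(Z+xT')\bigr)$. The expression in the large parentheses equals $F_1$, again by \eqref{eq:h}.
\end{proof}

Every term of \eqref{eq:F} other than $xh$ and $u^{qD}h$ is a multiple of $Z=z^{d_{k+1}}$. By Lemma \ref{lem:conductor}, $F_1$ and $F_2$ therefore lie in $A[x,u]$. We identify them with their unique representatives in $\C[x,z,w,u,c]$ in which the exponent of $c$ is less than $N$ and the exponent of each $w_j$ is at most $1$. We put $F_{2+j}=E_j$ for $1\le j\le k$, and write ${\bf F}=(F_1,\dots,F_{k+2})$.

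\begin{lem}\label{lem:F}
Each member of ${\bf F}$ is weighted homogeneous and is an eigenvector for the action \eqref{eq:action}. Moreover
\begin{equation}\label{eq:central}
{\bf F}|_{u=c=0}=(x^m,\ z^{aD},\ E_1,\ \dots,\ E_k).
\end{equation}
\end{lem}

\begin{proof}
The assertions about the $E_j$ are clear. It follows that the weight and the action pass to $A[1/z][x,u]$, and that they are compatible with our choice of representatives.

The idempotents of $\Theta$ are invariant and have weight $0$. The element $\tau=c/z$ has weight $0$, and $\eta$ multiplies it by $\eta^{-a}\in\bmu_D$. Since $\nu_s\in\tau\C[[\tau^D]]$, the same is true of $\nu$. Hence $\kappa$, $T$, $T'$ and $h$ are invariant, with weights $0$, $q$, $q$ and $D$. Next, $\eta$ multiplies $x$ and $Z$ by $\eta^a$, and $\Psi$ by $\eta^{-a}$. These three elements have weights $1$, $q+1$ and $qD-1$. So $F_1$ has weight $m$ and is multiplied by $\eta^a$, while $F_2$ has weight $D(q+1)$ and is invariant.

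Finally, $A/cA$ embeds in $(\Theta/\tau\Theta)[z^{\pm1}]$. Setting $u=\tau=0$ makes $T=T'=0$ and $\kappa=1$, which gives \eqref{eq:central}.
\end{proof}

A monomial $x^\alpha z^\beta w_1^{\epsilon_1}\cdots w_k^{\epsilon_k}$ will be called \emph{standard} if $\alpha<m$, $\beta<aD$ and all $\epsilon_j\le1$. The standard monomials form a basis of the quotient of $\C[x,z,w]$ by the system \eqref{eq:central}. There are $D\ell$ of them. By \eqref{eq:d}, each has weight less than $B$. It is important that this bound depends only on $q$, although $a$ and $N$ are much larger.

\subsection{The local form of the equations}\label{ss:local}
From here to the end of Section \ref{s:tower} we set $u=1$, and regard ${\bf F}$ as a system in
\[
S=\C[x,z,w,c].
\]
Let $\widehat S$ be the completion of $S$ at the point $x=1$, $z=w=c=0$. Let $\lambda\in U_k$ be the value of $T$ at $x=u=1$. By \eqref{eq:product},
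\begin{equation}\label{eq:norm}
\Nm\lambda=(1-\tau)^{2^kam}.
\end{equation}

\begin{prop}\label{prop:local}
The natural map $A\to\widehat S/(c^N,{\bf F})$ is surjective, and its kernel is generated by $\lambda z^{am}$.
\end{prop}

\begin{proof}
Let $\widehat A$ be the completion of the graded ring $A$ at its homogeneous maximal ideal. By Lemma \ref{lem:conductor},
\[
Z\,\Theta[[z]]\subset\widehat A\subset\Theta[[z]].
\]
The coefficients of $TZ\in A[x]$ lie in the maximal ideal of $\widehat A$, and $x=1$ is a simple root of $xh$. By the Weierstrass division theorem,
\[
\widehat S/(c^N,F_1,E_1,\dots,E_k)=\widehat A[[x-1]]/(F_1)\cong\widehat A,
\]
with $x$ corresponding to an element $x_0$ which is congruent to $1$ modulo the maximal ideal. It remains to compute $F_2(x_0)$.

We work in $\Theta[[z]]$. The left side of the equation $x_0(x_0^D-1)=T(x_0)Z$ is a unit times $x_0-1$, so $x_0\equiv1\bmod Z$. Hence $Z+x_0T'(x_0)$ is congruent modulo $Z$ to the unit $T'(1)$. By \eqref{eq:h} we have $\kappa=\lambda T'(1)$. Therefore \eqref{eq:identity} gives
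\[
F_2(x_0)=\frac{\kappa Z^m}{Z+x_0T'(x_0)}=\varepsilon\,\lambda z^{am}
\qquad\text{with }\varepsilon\in1+Z\,\Theta[[z]].
\]
Both $\varepsilon$ and $\varepsilon^{-1}$ lie in $1+Z\,\Theta[[z]]\subset\widehat A$. Thus $\widehat S/(c^N,{\bf F})\cong\widehat A/(\lambda z^{am})$.

Finally, $z^{am+a}=(\lambda^{-1}z^a)(\lambda z^{am})$ in $A$. So $A/(\lambda z^{am})$ is an artinian local ring, and equals its completion.
\end{proof}

\section{\bf Norms and families supported at one point}\label{s:tower}

\subsection{Climbing a tower of double covers}\label{ss:tower}
The element $\lambda$ is different on different branches of our auxiliary curve, and only its norm is known. The next result shows that this is enough. Its proof follows the factorization of the norm through the tower $A_0\subset A_1\subset\dots\subset A_k$.

\begin{prop}\label{prop:tower}
Let $0\le j\le k$, let $e$ be a positive multiple of $d_{j+1}$, and let $\alpha\in U_j$ satisfy $\Nm\alpha=(1-\tau)^{2^je}$. Then there are homogeneous polynomials $G_1,\dots,G_j,H$ in $\C[z,w_1,\dots,w_j,c]$, of degrees $4d_1,\dots,4d_j,e$, and there are constants $\gamma_1,\dots,\gamma_j$, such that:
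\begin{enumerate}
\item[(a)] $(c^N,G_1,\dots,G_j)=(c^N,E_1,\dots,E_j)$.
\item[(b)] The image of $H$ in $A_j$ is $\alpha z^e$.
\item[(c)] The set of common zeros of $G_1,\dots,G_j,H$ is the curve given by $z=c$ and $w_i=\gamma_iz^{2d_i}$ for $1\le i\le j$.
\end{enumerate}
\end{prop}

\begin{proof}
For $j=0$ take $H=(z-c)^e$. Let $j\ge1$ and write $d=d_j$, so that $e=3dt$ for some positive integer $t$. By uniqueness of roots, $\Nm(\alpha^{1/t})=(1-\tau)^{2^j\cdot3d}$. A solution for the pair $(3d,\alpha^{1/t})$ gives one for $(e,\alpha)$ on replacing $H$ by $H^t$. So we may assume that $e=3d$.

Separating the branches according to the sign $s_j$, we have $\Theta_j=\Theta_{j-1}\times\Theta_{j-1}$. Write $\alpha=(\beta_+^2,\beta_-^2)$ with $\beta_\pm\in U_{j-1}$. Then $\Nm(\beta_+\beta_-)=(1-\tau)^{2^{j-1}\cdot3d}$. By induction we obtain polynomials $G_1,\dots,G_{j-1},H'$ for the pair $(3d,\beta_+\beta_-)$.

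The element $\beta_++\beta_-$ is a unit of $\Theta_{j-1}$. By Lemma \ref{lem:conductor} there are homogeneous polynomials $P,Q\in\C[z,w_1,\dots,w_{j-1},c]$ of degree $d$ whose images in $A_{j-1}$ are, respectively,
\[
\frac{\beta_+^2-\beta_-^2}{2}\,z^d\qquad\text{and}\qquad\frac{4}{(\beta_++\beta_-)^2}\,z^d.
\]
Define
\[
v=w_j+\tfrac12PQ,\qquad H=Pv+H',\qquad G_j=v^2-QH.
\]
These are homogeneous of degrees $2d$, $3d$ and $4d$.

Expanding, we get $G_j=w_j^2-(\frac12PQ)^2-QH'$. In $A_{j-1}$ we have
\[
\tfrac12PQ=\frac{\beta_+-\beta_-}{\beta_++\beta_-}\,z^{2d},\qquad
QH'=\frac{4\beta_+\beta_-}{(\beta_++\beta_-)^2}\,z^{4d},
\]
and hence $(\frac12PQ)^2+QH'=z^{4d}$. So $G_j\equiv E_j$ modulo $(c^N,E_1,\dots,E_{j-1})$. This proves (a).

On the branches $w_j=\pm z^{2d}$ we have $v=\pm2\beta_\pm z^{2d}/(\beta_++\beta_-)$, and therefore
\[
H=\bigl(\pm\beta_\pm(\beta_+-\beta_-)+\beta_+\beta_-\bigr)z^{3d}=\beta_\pm^2z^{3d}.
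\]
This proves (b).

Finally, the equations $G_j=H=0$ are equivalent to $v=H'=0$. On the curve $G_1=\dots=G_{j-1}=H'=0$, the homogeneous polynomial $-\frac12PQ$ equals $\gamma_jz^{2d}$ for some constant $\gamma_j$. This proves (c).
\end{proof}

\subsection{The families}\label{ss:families}
By \eqref{eq:norm}, the proposition applies with $j=k$, $e=am$ and $\alpha=\lambda$. We fix the resulting $G_1,\dots,G_k,H$ and $\gamma_1,\dots,\gamma_k$.

\begin{cor}\label{cor:ideals}
There are ideals $I_\zeta\subset S$, indexed by $\zeta\in\bmu_D$ and permuted by $\bmu_{aD}$, such that:
\begin{enumerate}
\item[(a)] The zero set of $I_\zeta$ is the curve given by $x=\zeta$, $z=\zeta c$ and $w_j=\gamma_jz^{2d_j}$ for $1\le j\le k$.
\item[(b)] $S/I_\zeta$ is a free $\C[c]$-module of rank $\ell$.
\item[(c)] Every member of ${\bf F}$ lies in $I_\zeta+(c^N)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{prop:local} there is a polynomial $\xi\in\C[z,w,c]$ with the same image as $x$ in $\widehat S/(c^N,{\bf F})$. Its constant term is $1$. The group $\bmu_a$ acts on this quotient ring and fixes $x$. After averaging, we may therefore assume that all homogeneous components of $\xi$ have degree divisible by $a$.

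On the curve of Proposition \ref{prop:tower}(c) we then have $\xi=1+\varphi(c)$ with $\varphi\in c^a\C[c^a]$. Since $a\ge N$, we may replace $\xi$ by $\xi-\varphi$. Thus we may assume that $\xi=1$ on this curve.

Let $I_1=(x-\xi,G_1,\dots,G_k,H)$. This ideal is stable under $\bmu_a$ and satisfies (a). The ring $S/I_1\cong\C[z,w,c]/(G_1,\dots,G_k,H)$ is a graded complete intersection of dimension one, in which $c$ is a homogeneous parameter. It is therefore free over $\C[c]$, of rank
\[
\dim_\C\C[z,w]/(E_1,\dots,E_k,z^{am})=\ell .
\]
This is (b). By Proposition \ref{prop:tower} we have $S/(I_1+(c^N))\cong A/(\lambda z^{am})$, with $x$ going to $\xi$. By Proposition \ref{prop:local} and the choice of $\xi$, it follows that $I_1+(c^N)$ is the kernel of $S\to\widehat S/(c^N,{\bf F})$. This gives (c).

For general $\zeta$, choose $\eta\in\bmu_{aD}$ with $\eta^a=\zeta$, and let $I_\zeta$ be the ideal of the image of $\Spec S/I_1$ under \eqref{eq:action}. It does not depend on $\eta$, because $I_1$ is stable under $\bmu_a$. Properties (a), (b) and (c) carry over, the last by Lemma \ref{lem:F}.
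\end{proof}

\section{\bf The finite map}\label{s:proof}

\subsection{Correcting the equations}\label{ss:correct}
We now restore the parameter $u$. For $\zeta\in\bmu_D$ let
\[
p_\zeta(u,c)=\bigl(\zeta u,\ \zeta c,\ \gamma_1(\zeta c)^{2d_1},\ \dots,\ \gamma_k(\zeta c)^{2d_k}\bigr)\in\C^{k+2}.
\]

\begin{prop}\label{prop:exact}
There is a system ${\bf F}^*$ of $k+2$ polynomials in $x,z,w$, with coefficients in $\C[\Sigma]$, such that:
\begin{enumerate}
\item[(a)] At the origin of $V$, the system ${\bf F}^*$ specializes to \eqref{eq:central}.
\item[(b)] For all $(u,c)$ with $u\ne0$ and all $\zeta\in\bmu_D$, the specialization of ${\bf F}^*$ at $(u,c)$ has a zero of multiplicity at least $\ell$ at $p_\zeta(u,c)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first work at $u=1$. Let $M=\prod_\zeta S/I_\zeta$, a finitely generated $\C[c]$-module. Let $L\subset S$ be the $\C[c]$-span of the standard monomials.

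We claim that $L\to M/cM$ is surjective. By Corollary \ref{cor:ideals} and the Chinese remainder theorem, $M/cM$ is a quotient of $S/(c,{\bf F})$. The latter ring is spanned by the standard monomials, because the parts of highest weight of the polynomials ${\bf F}|_{u=1,\,c=0}$ form the system \eqref{eq:central}. This proves the claim.

The cokernel $K$ of $L\to M$ thus satisfies $K=cK=c^NK$. By Nakayama's lemma it is killed by some $\Delta\in1+c^N\C[c]$.

Let $F$ be a member of ${\bf F}$. Its image in $M$ lies in $c^NM$, by Corollary \ref{cor:ideals}(c). Hence there is an $r\in L$ with
\[
\Delta F-c^Nr\in I:=\textstyle\bigcap_\zeta I_\zeta .
\]
The ideal $I$ is stable under $\bmu_{aD}$, and all monomials are eigenvectors. Delete from $\Delta F-c^Nr$ the monomials whose character differs from that of $F$. The result $F'$ is still in $I$. Moreover, every monomial of $F'-F$ has the form
\begin{equation}\label{eq:extra}
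c^l\mathfrak n\qquad\text{with $l\ge N$, and $\mathfrak n$ a monomial in $x,z,w$ with $\wt\mathfrak n\le\wt F+B$.}
\end{equation}
Indeed, $\mathfrak n$ is either standard or occurs in $F$.

Now multiply each monomial of $F'$ by the power $u^i$ which makes its weight equal to $\wt F$, and call the result $F^*$. We claim that $(i,l)\in\Sigma$, where $l$ is the exponent of $c$ in the monomial.

First we check that $i$ is an integer and that $q$ divides $i+l$. In the given monomial replace each $w_j$ by $z^{2d_j}$. This changes neither its weight nor its character. Then divide by $x^m$, $z^{aD}$ or $z^{4d_j}$, according as $F$ is $F_1$, $F_2$ or $E_j$. We get an invariant Laurent monomial $x^\alpha z^\beta c^l$ of weight $-i$. By \eqref{eq:action}, invariance means that $a\alpha+\beta+(1-a)l=aDt$ for some integer $t$. So $\beta+l=a(l-\alpha+Dt)$, and
\[
i=-\alpha-b(\beta+l)=-\alpha-(q+1)(l-\alpha+Dt).
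\]
Thus $i\in\Z$, and $i+l=-q(l-\alpha)-(q+1)Dt$ is divisible by $q$.

Next we check that $mi+l\ge0$. The monomials of $F$ regain their original exponents of $u$, which are non-negative. For a monomial as in \eqref{eq:extra}, the inequalities $l\ge N$ and $a\ge N$ give
\[
-i\ \le\ B+bl\ \le\ \frac{B+q+1}{N}\,l\ =\ \frac lm .
\]
This proves the claim. So the polynomials $F^*$ form a system ${\bf F}^*$ with coefficients in $\C[\Sigma]$.

The coefficients of $F^*-F$ are combinations of non-constant monomials of $\C[\Sigma]$. Hence (a) follows from \eqref{eq:central}.

For $u=1$ the members of ${\bf F}^*$ lie in $I_\zeta$, so (b) follows in this case from parts (a) and (b) of Corollary \ref{cor:ideals}. The general case reduces to this one by the substitution
\[
(x,z,w_j,u,c)\longmapsto(t^ax,\ t^{q+1}z,\ t^{2d_j(q+1)}w_j,\ t^au,\ t^{q+1}c)\qquad(t\in\C^*),
\]
which multiplies each $F^*$ by a non-zero constant and is compatible with the points $p_\zeta(u,c)$.
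\end{proof}

\subsection{The reduced preimage}\label{ss:end}
We can now finish the argument.

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Express the coefficients of ${\bf F}^*$ as polynomials in $y_0,\dots,y_{q+1}$. Put $n=q+k+4$, and define
\[
f\colon\C^{q+2}\times\C^{k+2}\longrightarrow\C^{q+2}\times\C^{k+2},\qquad
f(y;x,z,w)=\bigl(y;\ {\bf F}^*(y;x,z,w)\bigr).
\]
By Proposition \ref{prop:exact}(a) we have $f^{-1}(0)=\{0\}$, so the germ of $f$ is finite. We identify $V$ with $V\times\{0\}$. Part (a) of the theorem is Lemma \ref{lem:V}.

The system \eqref{eq:central} has a zero of multiplicity $D\ell$ at the origin. By conservation of number there is a neighbourhood $\Omega$ of $0$ in $\C^{k+2}$ such that, for all small $y$, the zeros of ${\bf F}^*(y;\,\cdot\,)$ in $\Omega$ have total multiplicity $D\ell$.

Let $y\in V$ be small with $y_0\ne0$, and let it come from the pair $(u,c)$. The $D$ points $p_\zeta(u,c)$ are distinct and lie in $\Omega$. By Proposition \ref{prop:exact}(b), each is a zero of multiplicity at least $\ell$. \emph{So there are no other zeros in $\Omega$.}

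The germ $W$ is cut out of $V\times\C^{k+2}$ by $k+2$ equations. Each of its components therefore has dimension at least $2$. As $f$ is finite, no component lies over the curve $V\cap\{y_0=0\}$. Hence $W$ is the closure of the set of points $(y;p_\zeta(u,c))$ just described.

At such a point $x=\zeta u$ and $z=\zeta c$. Put $\epsilon=\zeta^q\in\{\pm1\}$, and note that $\zeta^m=\zeta$. The point then lies on the surface $W_\epsilon$ defined by
\begin{equation}\label{eq:W}
xy_{q+1}=z^m,\qquad y_l=\epsilon\,x^{q-l}z^l\ \ (0\le l\le q),\qquad w_j=\gamma_jz^{2d_j}\ \ (1\le j\le k).
\end{equation}
Conversely, every point of $W_\epsilon$ near the origin with $x\ne0$ arises in this way. To see this, choose $\zeta$ with $\zeta^q=\epsilon$ and take $(u,c)=(x/\zeta,z/\zeta)$. Such points are dense in $W_\epsilon$. Therefore $W=W_{1}\cup W_{-1}$.

The two surfaces are distinct. By \eqref{eq:W}, the coordinates $(x,y_{q+1},z)$ map each of them isomorphically onto the irreducible double point $xy=z^{2q+1}$. This proves (b).
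\end{proof}

\begin{rem}
Each $W_\epsilon$ maps onto $V$ with degree $q$, and the local degree of $f$ at a general point of $W_\epsilon$ is $\ell$. The scheme-theoretic preimage of $V$ thus has multiplicity $4\ell$, in agreement with Lech's inequality.
\end{rem}

\section{\bf Curves}\label{s:curves}

\subsection{Multiplicity}\label{ss:curve-mult}
For a finite germ $f\colon(\C^n,0)\to(\C^n,0)$ and a holomorphic germ $g$ on the source, the trace
\[
\Tr(g)(y)=\sum_{f(p)=y}\deg_p(f)\,g(p)
\]
is holomorphic. Here $\deg_p(f)$ is the local degree of $f$ at $p$. This fact alone rules out examples of dimension one.

\begin{prop}\label{prop:curves}
If $V$ is a germ of a curve and $W$ is its reduced preimage under $f$, then $\mult W\ge\mult V$.
\end{prop}

\begin{proof}
Since $f$ is finite and open, $W$ is a curve, and each of its branches maps onto a branch of $V$. So we may assume that $V$ is irreducible. Let $s\mapsto y(s)$ be its normalization. For a suitable integer $r\geq1$, the distinct points of the fibre over $y(t^r)$ are given by holomorphic arcs $p_1(t),\dots,p_\delta(t)$. Let $e_1,\dots,e_\delta$ be the local degrees of $f$ along these arcs for $t\neq0$.

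Let $g$ be a general linear form. A branch $W'$ of $W$ which has degree $\delta'$ over $V$ accounts for $\delta'$ of the arcs, and on each of them $g$ has order $r\cdot\mult W'/\delta'$. With $\theta=\min_i\ord_tg(p_i(t))$, it follows that
\[
r\cdot\mult W=\sum_i\ord_tg(p_i(t))\ \ge\ \delta\theta .
\]
Let $a_i$ be the coefficient of $t^\theta$ in $g(p_i(t))$. The coefficient of $t^{j\theta}$ in $\Tr(g^j)(y(t^r))$ is $\sum_ie_ia_i^j$. The $a_i$ are not all zero, and the $e_i$ are positive. Grouping equal $a_i$ and using Vandermonde's determinant, we see that this sum is non-zero for some $j$ with $1\le j\le\delta$. Since $\Tr(g^j)$ is holomorphic and vanishes at the origin, its order along $y(t^r)$ is at least $r\cdot\mult V$. Hence
\[
r\cdot\mult V\le j\theta\le\delta\theta\le r\cdot\mult W.\qedhere
\]
\end{proof}

\subsection{Embedding dimension}\label{ss:curve-edim}
The example for Theorem \ref{thm:edim} can be written down in full.

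\begin{proof}[Proof of Theorem \textup{\ref{thm:edim}}]
Let
\[
f(x,z,s,t)=(xz,\ s,\ t,\ x^3+z^3+3sx+3tz).
\]
Clearly $f^{-1}(0)=\{0\}$. For $\zeta\in\bmu_3$ let $V_\zeta$ be the line spanned by $(1,\zeta,\zeta^2,0)$, and let $V$ be the union of these three linearly independent lines.

The preimage of $V_\zeta$ is given by $s=\zeta xz$, $t=\zeta^2xz$, and
\[
0=x^3+3\zeta x^2z+3\zeta^2xz^2+z^3=(x+\zeta z)^3 .
\]
As a set it is therefore given by $x=-\zeta z$, $s=-x^2$, $t=-z^2$. So
\[
W=\{s=-x^2,\ t=-z^2,\ x^3+z^3=0\},
\]
which is isomorphic to a plane curve.

On the other hand, $\co_V\cong\C\{y_1,y_2,y_3\}/(y_1y_2,y_1y_3,y_2y_3)$ has embedding dimension $3$. Its quotient by the non-zero-divisor $y_1+y_2+y_3$ is $\C[y_1,y_2]/(y_1,y_2)^2$, whose socle has dimension $2$. Hence $V$ is not Gorenstein, and in particular it is not a complete intersection.
\end{proof}

\appendix

\section{Factorization of power series}

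\subsection{}
As before, $D=2q$. In the following lemma it matters that the number of factors does not depend on the series $g$, since the exponent $\ell$ in \eqref{eq:product} was chosen after $k$.

\begin{lem}\label{lem:factor}
Let $p\ge2D$ and $g\in1+\tau\C[[\tau]]$. There are subsets $J_1,\dots,J_p$ of $\bmu_D$, each with $q$ elements, and series $\nu_1,\dots,\nu_p\in\tau\C[[\tau^D]]$, such that
\[
g=\prod_{s=1}^p\prod_{\zeta\in J_s}(1-\zeta\nu_s).
\]
\end{lem}

\begin{proof}
Since $\nu_s=0$ is allowed, we may assume that $p=2D$. For a subset $J\subset\bmu_D$ with $q$ elements, let $\pi_j(J)=\sum_{\zeta\in J}\zeta^j$. Define
\[
\phi_J\colon\C\to\C^D,\qquad\phi_J(t)=\bigl(-\pi_j(J)\,t^j/j\bigr)_{1\le j\le D}.
\]

For each $j$ with $1\le j\le D$ there is a $J$ with $\pi_j(J)\ne0$. For $j=D$ any $J$ will do. For $j<D$ choose $\zeta,\zeta'\in\bmu_D$ with $\zeta^j\ne\zeta'^j$, and a subset $J_0$ with $q-1$ elements containing neither of them. Then $\pi_j(J_0\cup\{\zeta\})\ne\pi_j(J_0\cup\{\zeta'\})$, so one of the two is non-zero.

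It follows that no non-zero linear form vanishes on all the derivatives $\phi_J'(t)$, as $J$ and $t$ vary. We can therefore choose $J_1,\dots,J_D$ so that the Jacobian of the map
\[
\C^D\to\C^D,\qquad(t_1,\dots,t_D)\mapsto\sum_{s=1}^D\phi_{J_s}(t_s)
\]
is not identically zero. The image of the locus where this Jacobian is non-zero contains a dense Zariski open set $U$. We have $U+U=\C^D$, since $U$ meets $v-U$ for every $v\in\C^D$. Put $J_{D+s}=J_s$ for $1\le s\le D$. Then every fibre of
\[
\Phi\colon\C^{2D}\to\C^D,\qquad\Phi(t)=\sum_{s=1}^{2D}\phi_{J_s}(t_s),
\]
contains a point at which $\Phi$ is a submersion.

Let $\sigma=\tau^D$. The $\C[[\sigma]]$-module $\tau\C[[\tau]]$ is free on $\tau,\dots,\tau^D$. So we may write
\[
\log g=\sum_{j=1}^Dg_j(\sigma)\tau^j,\qquad
\sum_{s=1}^{2D}\sum_{\zeta\in J_s}\log(1-\zeta\tau t_s)=\sum_{j=1}^D\Phi_j(\sigma,t)\tau^j,
\]
with $g_j\in\C[[\sigma]]$ and $\Phi_j\in\C[t_1,\dots,t_{2D}][[\sigma]]$. Here $(\Phi_j(0,t))_j=\Phi(t)$.

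Choose a point of the fibre of $\Phi$ over $(g_j(0))_j$ at which $\Phi$ is a submersion. By the formal implicit function theorem it lifts to a solution $t(\sigma)\in\C[[\sigma]]^{2D}$ of the equations $\Phi_j(\sigma,t)=g_j(\sigma)$, $1\le j\le D$. The series $\nu_s=\tau\,t_s(\tau^D)$ have the required property.
\end{proof}

\end{document}
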